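\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Bem}[Le]{Remark}
\newtheorem*{PropB}{Proposition}

\title[A Heisenberg group and base change]{A Heisenberg group and base change of the fundamental group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that in every characteristic $p>0$ there are smooth projective curves whose fundamental group scheme does not commute with base change. The proof uses one group scheme of order $p^3$ and no vector bundles. It applies to any curve with two linearly independent regular exact differentials, and in particular to all of St\"abler's counterexamples. Finally, we use theorems of Raynaud to extend the conclusion to every curve of genus at least two.
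\end{abstract}
\maketitle

\section*{Introduction}

Nori \cite{nori} attached to a proper, connected and reduced scheme $X$ over an algebraically closed field $k$, with base point $x_0\in X(k)$, a profinite group scheme $\pi_1(X,x_0)$ which classifies pointed torsors under finite group schemes. An extension $k\subseteq K$ of algebraically closed fields induces a homomorphism
\[
h_X\colon \pi_1(X_K,x_0)\longrightarrow \pi_1(X,x_0)_K ,
\]
and he conjectured that it is always an isomorphism (\cite[p.~89]{nori}). In characteristic zero this amounts to the classical invariance of the \'etale fundamental group.

In positive characteristic, Mehta and Subramanian observed that the conjecture forces every stable $F$-trivial bundle on $X_K$ to be defined over $k$ (\cite[Proposition 3.1]{ms02}). Here a bundle is \emph{$F$-trivial} if some Frobenius pull back of it is trivial. They used this criterion to refute the conjecture for a cuspidal curve. Pauly \cite{pauly} applied it to certain smooth curves of genus $2$ in characteristic $2$, by studying the Verschiebung on the moduli space of rank two bundles.

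St\"abler \cite{staebler} then proved that there are smooth projective counterexamples in every positive characteristic. His curves are certain Fermat curves in characteristic $2$ and, for arbitrary $p$, \'etale covers of certain plane curves of degree $3pl-1$ (\cite[Theorem 2.4 and Corollary 3.6]{staebler}). He applies the same criterion to families of syzygy bundles. This requires stability results, Langton's theorem, the computation of a \v{C}ech class and its Fitting decomposition, and an Artin--Schreier cover. For recent sufficient conditions under which base change does hold, see \cite{litian}.

In this paper we reprove St\"abler's theorem, for all of his curves, by a more direct method. We show that for $K\neq k$ the map $h_X$ is not an isomorphism as soon as there are two linearly independent homomorphisms $\xi,\eta\colon\pi_1(X,x_0)\to\alpha_p$. The idea is to ask for which $t\in K$ the pair $(t\xi,\eta)$ lifts to the Heisenberg extension of $\alpha_p\times\alpha_p$ by $\mu_p$. On $\pi_1(X,x_0)_K$ a commutator shows that $t$ must lie in $k$. On $\pi_1(X_K,x_0)$ the obstruction is additive in $t$ and takes at most $p$ values, so it vanishes for some $t\notin k$. On St\"abler's curves, $\xi$ and $\eta$ are given by the differentials of $x/y^p$ and $y/x^p$, and no \'etale cover is needed.

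Apart from being profinite, the fundamental group scheme enters this argument only through the following

\begin{PropB}
Let $G$ be a finite infinitesimal group scheme over $k$. Then there is a bijection, functorial in $G$, between $\Hom(\pi_1(X,x_0),G)$ and the set $H^1(X,G)$ of isomorphism classes of $G$-torsors on $X$.
\end{PropB}
\begin{proof}
Homomorphisms to a finite group scheme correspond to torsors with a $k$-point over $x_0$, by \cite[Chapter II, \S 1]{nori}. As $k$ is algebraically closed and $G(k)$ is trivial, every $G$-torsor has exactly one such point.
\end{proof}

The ingredients of the proof are classical. Heisenberg groups and their commutator pairings come from Mumford's theory of theta groups (\cite[\S 23]{mumford}). The cup product that we use appears in the flat duality of Artin and Milne \cite{artinmilne}. Lifting through a central extension by controlling a Brauer group is familiar from Tate's theorem on projective Galois representations. The descent of characters in Lemma \ref{rigid} is the one-dimensional case of the observation behind the criterion of Mehta and Subramanian.

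Sections 1 and 2 contain the complete proof. Section 3 is a supplement, in which deeper results are used to treat all curves of genus at least two.

From now on $k\subsetneq K$ are algebraically closed fields of characteristic $p>0$. Curves are smooth, projective and connected, $F$ is the absolute Frobenius, and cohomology with coefficients in a group scheme is fppf cohomology.

\section{A Heisenberg group scheme}

In this section we define the group scheme and prove two lemmas about lifting homomorphisms to it.

For elements $u,v$ of an $\mathbb{F}_p$-algebra with $u^p=v^p=0$ put
\[
\langle u,v\rangle=\sum_{i=0}^{p-1}\frac{(uv)^i}{i!}.
\]
Then $\langle u,v\rangle^p=1$. The binomial formula and $v^p=0$ give $\langle u+u',v\rangle=\langle u,v\rangle\langle u',v\rangle$, and by symmetry the same holds in the second variable. (This is the pairing $\alpha_p\times\alpha_p\to\mu_p$ which makes $\alpha_p$ its own Cartier dual.) Hence the rule
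\[
(z,u,v)\cdot(z',u',v')=\bigl(zz'\langle u,v'\rangle,\ u+u',\ v+v'\bigr)
\]
turns the scheme $H=\mu_p\times\alpha_p\times\alpha_p$ into a finite infinitesimal group scheme. It is a central extension
\[
1\longrightarrow\mu_p\longrightarrow H\longrightarrow\alpha_p\times\alpha_p\longrightarrow 1,
\]
and comparing the products in the two orders yields the commutator
\begin{equation}
\label{comm}
\bigl[(z,u,v),(z',u',v')\bigr]=\langle u,v'\rangle\langle -u',v\rangle\in\mu_p .
\end{equation}

If $\Pi$ is an affine group scheme over $k$, we regard $\Hom(\Pi,\alpha_p)$ as a $k$-subspace of the coordinate ring $k[\Pi]$.

\begin{Le}
\label{rigid}
Let $\Pi$ be a profinite group scheme over $k$, let $\xi,\eta\in\Hom(\Pi,\alpha_p)$ be linearly independent and let $t\in K$. If $(t\xi,\eta)$ lifts to a homomorphism $\rho\colon\Pi_K\to H_K$, then $t\in k$.
\end{Le}
\begin{proof}
Let $N\subseteq\Pi$ be the kernel of $(\xi,\eta)$. Then $\rho$ restricts to a character $\chi\colon N_K\to\mu_{p,K}$, and this character is defined over $k$. Indeed, it factors through $Q_K$ for some finite quotient $Q$ of $N$. A character of $Q_K$ is the same as a $k$-algebra homomorphism from the dual algebra $k[Q]^\vee$ to $K$. The image of such a homomorphism is a finite extension of $k$, hence equal to $k$.

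The commutator morphism $c\colon\Pi\times\Pi\to N$ is defined over $k$ as well. So the function $\chi\circ c$ belongs to $k[\Pi]\otimes_k k[\Pi]$. On the other hand, \eqref{comm} gives
\[
\chi([g,g'])=[\rho(g),\rho(g')]=\langle t\xi(g),\eta(g')\rangle\,\langle -t\xi(g'),\eta(g)\rangle
\]
for all points $g,g'$ of $\Pi$ with values in a $K$-algebra. Expanding, we find
\[
\chi\circ c=1+t\,(\xi\otimes\eta-\eta\otimes\xi)+\sum_{i=2}^{2p-2}t^if_i
\qquad\text{with } f_i\in k[\Pi]\otimes_k k[\Pi].
\]
If $t\notin k$, then the powers of $t$ are linearly independent over $k$, so $\xi\otimes\eta=\eta\otimes\xi$. This contradicts the linear independence of $\xi$ and $\eta$.
\end{proof}

\begin{Le}
\label{lift}
Let $C$ be a curve over $K$ with base point $x_0$ and let $\xi,\eta\colon\pi_1(C,x_0)\to\alpha_{p,K}$ be homomorphisms. Then there is $t\in K\setminus k$ such that $(t\xi,\eta)$ lifts to a homomorphism $\pi_1(C,x_0)\to H_K$.
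\end{Le}
\begin{proof}
We have $H^2(C,\mathbb{G}_m)=0$ by Tsen's theorem (\cite[III.2.22(d) and III.3.9]{milne}), and $\Pic^0(C)$ is divisible. So the Kummer sequence gives
\[
H^2(C,\mu_p)=\Pic(C)/p\Pic(C)=\mathbb{Z}/p\mathbb{Z}.
\]
In degree two, \v{C}ech cohomology injects into sheaf cohomology (\cite[III.2.10]{milne}). Thus $\check H^2(C,\mu_p)$ is finite.

Represent the torsors corresponding to $\xi$ and $\eta$ by $\alpha_p$-valued cocycles $(u_{ij})$ and $(v_{ij})$ on a common fppf covering of $C$. For $t\in K$ the cup product $\bigl(\langle tu_{ij},v_{jl}\rangle\bigr)_{i,j,l}$ is a $2$-cocycle with values in $\mu_p$. Since the pairing is bimultiplicative, its class defines a group homomorphism
\[
(K,+)\longrightarrow \check H^2(C,\mu_p).
\]
The kernel has finite index in $K$. The subgroup $k$ has infinite index, because the quotient is a nonzero $k$-vector space. Hence the kernel contains some $t\notin k$.

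For this $t$, after refining the covering, there are sections $z_{ij}$ of $\mu_p$ with
\[
z_{il}=z_{ij}\,z_{jl}\,\langle tu_{ij},v_{jl}\rangle .
\]
This says precisely that $(z_{ij},tu_{ij},v_{ij})$ is a $1$-cocycle with values in $H$. By the Proposition in the Introduction, the resulting $H$-torsor gives the required lift.
\end{proof}

\section{Examples in every positive characteristic}

In this section we combine the two lemmas and apply the result to plane curves.

Let $X$ be a curve over $k$ and put $\mathcal{B}_X=F_\ast\mathcal{O}_X/\mathcal{O}_X$. The exact sequences defining $\alpha_p$ and $\mathcal{B}_X$ give
\[
\Hom(\pi_1(X,x_0),\alpha_p)=H^1(X,\alpha_p)=\ker\bigl(F\,|\,H^1(X,\mathcal{O}_X)\bigr)=H^0(X,\mathcal{B}_X).
\]
The dimension $a(X)$ of this space is called the \emph{$a$-number} of $X$. Differentiation identifies the space, semilinearly, with the space of \emph{regular exact differentials}, that is, of forms in $H^0(X,\Omega_X)$ which equal $df$ for some $f\in k(X)$ (see \cite[III.4.14]{milne}). Differentials pull back injectively along a finite separable morphism of curves $X'\to X$, so for such a morphism $a(X')\geq a(X)$.

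\begin{Theo}
\label{main}
Let $X$ be a curve over $k$ with $a(X)\geq 2$. Then the $K$-group schemes $\pi_1(X_K,x_0)$ and $\pi_1(X,x_0)_K$ are not isomorphic. In particular, $h_X$ is not an isomorphism.
\end{Theo}
\begin{proof}
Put $\Pi=\pi_1(X,x_0)$ and choose linearly independent $\xi,\eta\in\Hom(\Pi,\alpha_p)$. If $\Pi_K\cong\pi_1(X_K,x_0)$, then Lemma \ref{lift} provides $t\notin k$ such that $(t\xi,\eta)$ lifts to a homomorphism $\Pi_K\to H_K$. This contradicts Lemma \ref{rigid}.
\end{proof}

\begin{Le}
\label{plane}
Let $r\geq p+2$ be prime to $p$, let $0<m<r$ be divisible by $p$ and let $\varepsilon\in k$. Then
\[
Y=V_+(x^r+y^r+z^r+\varepsilon x^mz^{r-m})\subset\mathbb{P}^2_k
\]
is a smooth curve with $a(Y)\geq 2$.
\end{Le}
\begin{proof}
The partial derivatives with respect to $x$ and $y$ are $rx^{r-1}$ and $ry^{r-1}$. Their only common zero is $(0:0:1)$, which is not on $Y$. So $Y$ is smooth.

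In the chart $z=1$ put $\omega=dx/y^{r-1}=-dy/x^{r-1}$. By adjunction, $P\mapsto P\omega$ is an isomorphism from the space of polynomials in $x,y$ of degree at most $r-3$ onto $H^0(Y,\Omega_Y)$. Since $1\leq r-1-p\leq r-3$, the exact differentials
\[
d\Bigl(\frac{x}{y^p}\Bigr)=y^{r-1-p}\,\omega
\qquad\text{and}\qquad
d\Bigl(\frac{y}{x^p}\Bigr)=-x^{r-1-p}\,\omega
\]
are regular and linearly independent.
\end{proof}

\begin{Ko}
\label{examples}
Let $Y\subset\mathbb{P}^2_k$ be one of the following curves.
\begin{enumerate}[(i)]
\item $V_+(x^r+y^r+z^r)$, where $p=2$ and $r\geq5$ is odd.
\item $V_+(x^{3pl-1}+y^{3pl-1}+z^{3pl-1}+x^{pl}z^{2pl-1})$, where $p$ is any prime and $l\geq1$.
\end{enumerate}
Let $X$ be $Y$ itself or any connected finite \'etale cover of $Y$. Then $h_X$ is not an isomorphism, for any algebraically closed field $K\supsetneq k$ and any base point.
\end{Ko}
\begin{proof}
Lemma \ref{plane} applies, in case (i) with $\varepsilon=0$ and $m=2$, and in case (ii) with $\varepsilon=1$, $m=pl$ and $r=3pl-1\geq p+2$. Hence $a(X)\geq a(Y)\geq2$, and Theorem \ref{main} gives the claim.
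\end{proof}

For $K=\overline{k(t)}$, case (i) with $r=2^n+2l+1$ contains \cite[Theorem 2.4]{staebler}, and case (ii) contains \cite[Corollary 3.6]{staebler}. The upper bounds on $l$ imposed there are not needed.

\begin{Bem}
Since $\alpha_p$ and $H$ are infinitesimal, the proof of Theorem \ref{main} applies unchanged to the local fundamental group scheme, the largest pro-infinitesimal quotient of $\pi_1$. By the Theorem of \cite{ms08}, this quotient commutes with all extensions of algebraically closed fields if and only if, for all $n$ and $e$, there are only finitely many stable bundles of rank $n$ trivialized by $F^e$. So every curve with $a(X)\geq2$ carries infinitely many such bundles for some $n$ and $e$. Our argument says nothing about the particular rank two syzygy bundles used in \cite{staebler}.
\end{Bem}

\section{Arbitrary curves of genus at least two}

In this section we remove the hypothesis on the $a$-number by passing to an \'etale cover. All covers are finite and connected. We rely on the following three results about a curve $X$ of genus $g\geq 2$ over an algebraically closed field of characteristic $p$, none of which was used above.
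\begin{enumerate}[(a)]
\item $X$ has an \'etale cover which is not ordinary, that is, whose $a$-number is positive (\cite[Th\'eor\`eme 2]{raynaud00}).
\item For every sufficiently large prime $\ell$ there is a cyclic \'etale cover $X'\to X$ of degree $\ell$ such that the quotient of the Jacobian of $X'$ by the image of the Jacobian of $X$ is ordinary (\cite[Th\'eor\`eme 4.3.1]{raynaud82}). In particular, the $p$-rank of $X'$ is at least $(\ell-1)(g-1)$.
\item If $(Z,z_0)\to(X,x_0)$ is a Galois \'etale cover with group $\Delta$, then the natural sequence $1\to\pi_1(Z,z_0)\to\pi_1(X,x_0)\to\Delta\to1$ is exact (\cite[Theorem 2.10]{ehs}).
\end{enumerate}

\begin{Le}
\label{cover}
Every curve $X$ over $k$ of genus at least two has a Galois \'etale cover $Z$ with $a(Z)\geq2$.
\end{Le}
\begin{proof}
Neither the $a$-number nor the $p$-rank decreases in an \'etale cover. By (a) and (b) there is therefore an \'etale cover $Y\to X$ with $a(Y)\geq1$ and with $p$-rank at least $2$. The latter condition provides an \'etale cover $\varphi\colon Z\to Y$ with group $(\mathbb{Z}/p\mathbb{Z})^2$.

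Locally on $Y$, the algebra $\varphi_\ast\mathcal{O}_Z$ is generated by Artin--Schreier coordinates $w_1,w_2$, on which $(n_1,n_2)\in(\mathbb{Z}/p\mathbb{Z})^2$ acts by $w_i\mapsto w_i+n_i$. They are unique up to adding sections of $\mathcal{O}_Y$. So $1,w_1,w_2$ span a subbundle $\mathcal{U}\subseteq\varphi_\ast\mathcal{O}_Z$ which fits into an exact sequence
\[
0\longrightarrow\mathcal{O}_Y\longrightarrow\mathcal{U}\longrightarrow\mathcal{O}_Y^{2}\longrightarrow0 .
\]
As $\varphi$ is \'etale, we have $\mathcal{B}_Z=\varphi^\ast\mathcal{B}_Y$. Moreover $h^1(\mathcal{B}_Y)=h^0(\mathcal{B}_Y)=a(Y)$, because $F_\ast\mathcal{O}_Y$ and $\mathcal{O}_Y$ have the same Euler characteristic. Tensoring the sequence with $\mathcal{B}_Y$ and using the projection formula, we obtain
\[
a(Z)=h^0(\mathcal{B}_Y\otimes\varphi_\ast\mathcal{O}_Z)\geq h^0(\mathcal{B}_Y\otimes\mathcal{U})\geq 3h^0(\mathcal{B}_Y)-h^1(\mathcal{B}_Y)=2a(Y)\geq2 .
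\]
It remains to replace $Z$ by its Galois closure over $X$.
\end{proof}

\begin{Theo}
Let $X$ be a curve over $k$ of genus at least two. Then $h_X$ is not an isomorphism.
\end{Theo}
\begin{proof}
Take $Z\to X$ as in Lemma \ref{cover}, with Galois group $\Delta$. The map $h_X$ is compatible with the projections of its source and target onto $\Delta$. By (c), applied over $k$ and over $K$, the induced map between the kernels is $h_Z$. If $h_X$ were an isomorphism, then $h_Z$ would be one too, contrary to Theorem \ref{main}.
\end{proof}

\end{document}
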